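\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\prf}[1]{\smallskip\noindent{\it #1.}}

\begin{document}
\begin{frontmatter}

\title{Almost-global synchronization of nonidentical delay-coupled maps, and a sharp threshold for clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a chain of globally coupled logistic maps with delays proportional to distance. Simulations by Mart\'{\i} and Masoller indicated that its synchronization at strong coupling survives disorder in the maps or in the links. We prove that, in explicit parameter ranges, a large random array synchronizes from almost every initial history. Both kinds of disorder may be present at once, and the individual maps may range from steady to chaotic. For arrays of any size we bound the synchronization error independently of the size and of the delays. For identical maps with $3<a<1+\sqrt5$ and any symmetric positive definite coupling matrix, we show that stable period-two clusters are impossible when the second eigenvalue of that matrix is below $\sqrt{3/[a(a-2)]}$. This constant is sharp.
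\end{abstract}
\end{frontmatter}

Laser arrays, neuronal populations and habitats linked by migration have two features in common: their units are never exactly alike, and signals take time to travel between them. Kaneko's globally coupled logistic maps \cite{kaneko} are a standard setting in which to ask how these features affect synchronization. With both included, the model reads
\begin{equation}\label{model}
x_i(t+1)=(1-\varepsilon_i)f[a_i,x_i(t)]+\frac1N\sum_{j=1}^N\varepsilon_{ij}f[a_j,x_j(t-\tau_{ij})].
\end{equation}
Here $f(a,x)=ax(1-x)$, $\varepsilon_i=N^{-1}\sum_j\varepsilon_{ij}$, and $\tau_{ij}=k|i-j|$ with $k$ a positive integer.

Mart\'{\i} and Masoller found that a strongly coupled homogeneous array reaches a state with
\begin{equation}\label{sync}
x_j(t-\tau_{ij})=x_i(t),
\end{equation}
and analyzed its linear stability in small arrays \cite{mm1}. In Ref.~\cite{mm2} they simulated Eq.~(\ref{model}) around $a=3.2$, either with $a_i$ uniform in $[3,3.4]$, or with identical maps and links that are random or decay linearly with distance. They observed clusters for weak coupling. For strong average coupling, Eq.~(\ref{sync}) held at least approximately.

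Later studies of delayed networks have mostly relied on simulations or on linear stability, for uniform delays \cite{ajw}, for random delays \cite{mm3}, and recently for heterogeneous weighted networks \cite{bmm}. Global synchronization criteria are known for identical maps without delays \cite{jah,el}. Global stability criteria that tolerate delays apply to networks contracting to one fixed point \cite{rw}, which is not the case here. We know of no earlier proof that the oscillating array (\ref{model}) synchronizes from typical initial data, even without disorder.

In this paper we treat three situations.

1) Nonidentical maps and links, with any $N$ and $k$. An explicit condition leaves a single stable state of period dividing $2k$, and we bound its deviation from Eq.~(\ref{sync}) (Theorem 1).

2) Identical maps and nonidentical links, with any $N$ and $k$. We find the sharp spectral threshold beyond which no clustered state of such a period is stable (Theorem 2).

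3) Large random arrays. We exclude every other typical long-time behaviour (Theorem 3). This gives synchronization from almost every history for all three ensembles of Ref.~\cite{mm2}, and for much broader disorder (Corollary).

Throughout, $0<a_i<4$, $\varepsilon_{ij}=\varepsilon_{ji}\ge0$, $\varepsilon_i<1$, and the links form a connected graph. The matrix $W_{ij}=(1-\varepsilon_i)\delta_{ij}+\varepsilon_{ij}/N$ is then symmetric and stochastic. We write $\lambda$ for its second largest eigenvalue and $\rho(\cdot)$ for the spectral radius. Averages over sites are denoted by $\av{\cdot}$, $\Var$ and $\Cov$, and $\av{z,z'}=\av{zz'}$. Vectors are multiplied componentwise and act as diagonal matrices. A cycle is called \emph{stable} if none of its multipliers has modulus greater than one.

Define
\[
b_i=\sum_jW_{ij}a_j,\qquad M_i=b_i/4,\qquad m_i=\sum_jW_{ij}f(a_j,M_j).
\]
Our standing assumption is
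\begin{equation}\label{A}
m_i>1/2\quad\text{for all } i .
\end{equation}
For identical maps this means $2<a<1+\sqrt5$. In general it constrains only weighted averages, so individual maps may be chaotic. We call $\prod_i[m_i,M_i]$ \emph{the box}.

In the box the slopes $\xi_i=-\partial_xf=a_i(2x_i-1)$ are positive. Hence a perturbation of an orbit, multiplied by $(-1)^{t+ki}$, obeys an equation with nonnegative coefficients,
\begin{equation}\label{lin}
\zeta_i(t+1)=\sum_jW_{ij}\,c_j(t-\tau_{ij})\,\zeta_j(t-\tau_{ij}),
\end{equation}
where $c=\xi$. Since $f$ is quadratic, the signed difference of two orbits obeys Eq.~(\ref{lin}) exactly, with $c$ the mean of their slopes. In both cases
\begin{equation}\label{self}
c_j(t+1)\le\tfrac12a_j(b_j-2)-\tfrac12W_{jj}c_j(t)^2 .
\end{equation}
This follows from $x_j(t+1)\le b_j/4-W_{jj}a_j[x_j(t)-1/2]^2$ and the convexity of the square.

\stmt{Lemma 1} {\it Every history with values in $(0,1)$ eventually enters the box and stays there. An orbit in the box whose period divides $2k$ has the form $x_i(t)=u_i$ for $t+ki$ even and $x_i(t)=v_i$ for $t+ki$ odd, where
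\begin{equation}\label{uv}
u=Wf(a,v),\qquad v=Wf(a,u).
\end{equation}
It is stable if and only if $\varrho=\rho(W\xi(v)W\xi(u))\le1$, and exponentially stable if $\varrho<1$.}

\prf{Proof} After one step $x_i\le M_i$. Suppose a history satisfies $s\le x_j\le M_j$ with $0<s\le1/2$. By concavity $f(a_j,x_j)\ge4s(1-s)f(a_j,M_j)$, so the new values are at least $2sm_i$. The lower bound therefore grows geometrically with each renewal of the history until it reaches $1/2$. From then on $x_i\ge m_i$.

If the period divides $2k$, the componentwise time shift $X_i(t)=x_i(t+ki)$ (compare Ref.~\cite{lucken}) gives $X(t+1)=Wy(t)$ with $y=f(a,X)$. We use the Lyapunov function of Ref.~\cite{mw},
\[
E(t)=\sum_j\big[G_j(X_j(t))+G_j(X_j(t+1))\big]-y(t+1)\cdot Wy(t),
\]
where $G_j'(x)=x\,\partial_xf(a_j,x)$. Its increment is
\[
\sum_j\int_{X_j(t)}^{X_j(t+2)}[x-X_j(t+2)]\,\partial_xf(a_j,x)\,dx,
\]
which is positive unless $X(t+2)=X(t)$. This proves Eq.~(\ref{uv}).

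The Perron vector of $W\xi(v)W\xi(u)$ yields a positive sequence of period two for which the right side of Eq.~(\ref{lin}) is $\sqrt\varrho$ times the left side. Comparison with this sequence gives decay, boundedness or exponential growth for $\varrho<1$, $\varrho=1$ or $\varrho>1$, respectively. $\square$

\medskip
We begin with nonidentical maps. Let $\Delta^2$ be the mean of $[x_j(t-\tau_{ij})-x_i(t)]^2$ over $i$, $j$ and $t$. For the orbits of Lemma 1, $\Delta^2=\Var u+\Var v$. Put
\[
s_j=\frac{b_j-2}{1+\sqrt{1+W_{jj}a_j(b_j-2)}},\qquad \gamma=\lambda\,\max_ja_j\,\max_js_j .
\]

\stmt{Theorem 1} {\it Let $W$ be positive definite and $\gamma<1$. For every $k$ the box contains, up to a time shift, exactly one stable orbit whose period divides $2k$. It satisfies
\begin{equation}\label{err}
\Delta\le\frac{\lambda\sqrt{\Var a}}{2\sqrt2\,(1-\gamma)} .
\end{equation}
If $\av a>37/12$, this orbit has period two, is exponentially stable, and has no phase defects: $u_i-v_i$ has the same sign for all $i$.}

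\prf{Proof} Let $B=W^{-1}$. We first establish a strict matrix inequality of arithmetic--geometric type (compare Ref.~\cite{bk}):
\begin{equation}\label{agm}
c>c'>0,\quad\rho(W(c+c'))\le2\quad\Longrightarrow\quad\rho(Wc'Wc)<1 .
\end{equation}
Set $P=W^{1/2}cW^{1/2}$ and $P'=W^{1/2}c'W^{1/2}$. As quadratic forms $P'\le2-P\le P^{-1}$, so the eigenvalues of $P'P$ lie in $(0,1]$. If one equals $1$, then $P'z=P^{-1}z$ for some $z\ne0$. Since $P^{-1}-(2-P)=(P-1)^2P^{-1}$, this forces $Pz=z=P'z$, contradicting $P>P'$. The symmetric form also shows that $\rho(Wc)$ is subadditive in $c$.

For a solution of Eq.~(\ref{uv}) put $\sigma=[\xi(u)+\xi(v)]/2=a(u+v-1)$. Then $u-v=W\sigma(u-v)$. Equation (\ref{self}), applied to the orbit and its shift by one step, gives $\sigma_j\le a_js_j$. The second eigenvalue of $W\sigma$ is thus at most $\gamma<1$. So if $u\ne v$, then $\pm(u-v)$ is the Perron vector and $\rho(W\sigma)=1$. We may assume $u>v$, and Eq.~(\ref{agm}) with $c=\xi(u)$, $c'=\xi(v)$ gives exponential stability.

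Let $(u',v')$ be another solution, either with $u'>v'$ or with $u'=v'$ a stable fixed point. In both cases $\rho(W\sigma')\le1$. With $c=a(u+u'-1)$ and $c'=a(v+v'-1)$ we have
\[
u-u'=Wc'Wc\,(u-u'),\qquad c+c'=\sigma+\sigma',\qquad c>c'.
\]
By Eq.~(\ref{agm}), $u=u'$ and hence $v=v'$. There is therefore at most one orbit of minimal period two, and it cannot coexist with a stable fixed point.

A fixed point $x^*$ exists by Brouwer's theorem. It is unique, because the difference $z$ of two fixed points satisfies $Bz+cz=0$ with $c>0$. Suppose it is unstable. The second iterate of $X\mapsto Wf(a,X)$ preserves order in the box, and $x^*_i<M_i$. Started slightly above $x^*$ along the Perron vector, its iterates increase to a solution of Eq.~(\ref{uv}) with $u\ne v$. This proves existence and uniqueness of the stable orbit.

For Eq.~(\ref{err}), put $\tilde u=u-\av u$, $\tilde v=v-\av v$ and $q(x)=x(1-x)\le1/4$. We have $Bu=aq(\av v)-a(v+\av v-1)\tilde v$, and likewise with $u$ and $v$ exchanged. Therefore
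\begin{align*}
\Delta^2/\lambda&\le\av{\tilde u,Bu}+\av{\tilde v,Bv}\\
&=q(\av v)\Cov(a,u)+q(\av u)\Cov(a,v)-\av{a(u+v+\av{u+v}-2)\tilde u\tilde v}\\
&\le\tfrac{\sqrt2}{4}\sqrt{\Var a}\;\Delta+(\gamma/\lambda)\Delta^2 .
\end{align*}

Finally, suppose $x^*$ is stable, and put $p=x^*-1/2>0$. Then $Bp=a/4-1/2-ap^2$, and $2\av{apz^2}\le\av{z,Bz}$ for all $z$. The choices $z=1$ and $z=p$ give $\av{ap}\le1/2$ and $3\av{ap^3}\le1/8-\av p/2$. By the Cauchy--Schwarz inequality, $J=\av{ap^2}$ satisfies $12J^2\le1/4-\av p$. Hence
\[
\av a=2+4\av p+4J\le3+4J-48J^2\le37/12.\qquad\square
\]

\medskip
We turn to identical maps with arbitrary links, where the threshold can be found exactly. Its value is known from the out-of-phase orbit of two coupled maps (see Ref.~\cite{jah}). We show that no array with the same spectral gap, whatever its size, links or partition into clusters, supports stable period-two clusters beyond that value.

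\stmt{Theorem 2} {\it Let $a_i=a\in(3,1+\sqrt5)$, let $W$ be positive definite, and suppose
\begin{equation}\label{sharp}
\lambda^2a(a-2)<3 .
\end{equation}
For every $k$, the only stable orbit in the box whose period divides $2k$ is the period-two state (\ref{sync}). The constant $3$ cannot be increased.}

\prf{Proof} Put $\beta=a(a-2)/2$ and $\kappa=\min(1/2,\,1/\lambda-1)>0$. Then $2\beta<3(1+\kappa)^2$, and $B\ge1+\kappa$ on vectors of zero mean. Write $\xi(u)=\sigma+\delta$ and $\xi(v)=\sigma-\delta$. Equation (\ref{uv}) becomes
\begin{equation}\label{sd}
B\delta=\sigma\delta,\qquad B\sigma=\beta-\tfrac12(\sigma^2+\delta^2).
\end{equation}
Set $n=\av\sigma-1$, $\mu=\av\delta$, $U=\Var\sigma$, $V=\Var\delta$, $Q=V+\mu^2$ and $K=3+2\kappa+n>0$.

Averaging the first of Eqs.~(\ref{sd}) gives $\Cov(\sigma,\delta)=-n\mu$. Averaging the second gives $4n+n^2+U+Q=2\beta-3$. Thus
\begin{equation}\label{r12}
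n^2\mu^2\le UV,\qquad 4n+n^2+Q<6\kappa+3\kappa^2 .
\end{equation}
Since $\sigma>0$, we have $\Cov(\sigma,\sigma^2)\ge\av\sigma U$. Pairing the second of Eqs.~(\ref{sd}) with $\sigma-\av\sigma$ then gives $\Cov(\sigma,\delta^2)\le-KU$. Pairing the first with $\delta$ gives $\kappa V\le nQ+\Cov(\sigma,\delta^2)$. Hence
\begin{equation}\label{r34}
\av{\sigma\delta^2}\le(1+n)Q,\qquad(\kappa-n)V+KU\le n\mu^2 .
\end{equation}
If $V=0$, these relations give $U=0$. The state is then the fixed point of a single map, which is unstable, or its stable two-cycle. Assume from now on that $V>0$.

Suppose first that $n<\kappa$. Equations (\ref{r12}) and (\ref{r34}) show that $n\mu^2>0$, that $U>0$, and that
\[
2\sqrt{(\kappa-n)KUV}\le n\mu^2\le|\mu|\sqrt{UV},\qquad Kn^2\mu^2\le KUV\le n\mu^2V .
\]
So $\mu^2\ge4(\kappa-n)K$ and $V\ge nK$, whence $Q\ge3\kappa+2\kappa^2+9(\kappa-n)$. Also $4n+n^2\ge4\kappa+\kappa^2-5(\kappa-n)$. The sum of these two bounds contradicts Eq.~(\ref{r12}).

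Suppose next that $n=\kappa+p$ with $p\ge0$, and that the state is stable. Stability means $\xi(v)\le B\,\xi(u)^{-1}B$ as quadratic forms. It follows that
\[
2\av{z,Bz'}\ge\av{\xi(u)z^2}+\av{\xi(v)z'^2}\quad\text{whenever}\quad\xi(u)z=Bz' .
\]
Because $B+\xi(u)$ is invertible, there is such a pair of the form $z=1-\psi$, $z'=1+\psi$. For this pair the inequality reads
\[
n\le2\av{\delta\psi}-\av{\psi,B\psi}-\av{\sigma\psi^2}.
\]
Split $\delta=(\delta-s\sigma\delta)+s\sigma\delta$ with $s=1/[2(1+n)]$, and complete the two squares. Using $W(\sigma\delta)=\delta$ and Eq.~(\ref{r34}), we obtain
\[
n\le\av{\delta,W\delta}-2sQ+2s^2\av{\sigma\delta^2}\le\frac{Q+\kappa\mu^2}{1+\kappa}-\frac{Q}{2(1+n)} .
\]
Equation (\ref{r12}) gives $Q<2\kappa(1+\kappa)-4p$, so
\[
(1+\kappa)(\kappa+p)\le\kappa\mu^2+\frac Q2\Big(1+\frac p{1+n}\Big)<\kappa\mu^2+\kappa(1+\kappa)-2p+\kappa p .
\]
That is, $3p<\kappa\mu^2$.

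On the other hand, $Kn^2\mu^2\le KUV\le V(n\mu^2+pV)$, or $n\mu^2(Kn-V)\le pV^2$. Here $n\ge\kappa$, $Kn\ge3\kappa(1+\kappa)$ and $V<2\kappa(1+\kappa)$. Thus $\kappa\mu^2\le4\kappa(1+\kappa)p\le3p$, a contradiction.

To prove sharpness, divide an even number of sites into two equal groups. Take $\varepsilon_{ij}=\varepsilon$ between the groups and $\varepsilon_{ij}=\varepsilon'\in[\varepsilon,2-\varepsilon)$ within them. Then $W$ is positive definite and $\lambda=1-\varepsilon$. Let $2\beta\lambda^2>3$. Equations (\ref{sd}) are solved by $\sigma=1/\lambda$ and $\delta=\pm\delta_0$ on the two groups, with $\delta_0^2=2\beta-2/\lambda-1/\lambda^2>0$. The slopes $\xi_\pm=\sigma\pm\delta_0$ are positive because $2\beta<4$. The number $\sqrt\varrho$ is the Perron root of
\[
\begin{pmatrix}\frac\varepsilon2\xi_+&(1-\frac\varepsilon2)\xi_-\\(1-\frac\varepsilon2)\xi_+&\frac\varepsilon2\xi_-\end{pmatrix}.
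\]
This matrix has negative determinant, and its characteristic polynomial takes the value $2\beta\lambda-3/\lambda>0$ at $1$. So the clustered state is exponentially stable. $\square$

\medskip
For uniform links and $a=3.2$, the threshold is $\varepsilon=1-\sqrt{25/32}\approx0.116$. In the last example the average coupling $(\varepsilon+\varepsilon')/2$ can be arbitrarily close to one. Strong average coupling alone therefore does not guarantee synchronization.

So far, longer cycles and irregular motion have not been excluded. To exclude them we consider large random arrays. Let the $a_i$ be independent and identically distributed in a compact set $A\subset(0,4)$, with mean $a_0$. Let
\[
\varepsilon_{ij}=g_{ij}\chi_{ij},\qquad g_{ij}=g(|r_i-r_j|),\qquad r_i=\frac{i-1}{N-1},
\]
where $g$ is Lipschitz on $[0,1]$ and positive on $[0,1)$. The factors $\chi_{ij}=\chi_{ji}$, $i\le j$, are identically distributed, bounded, positive and of mean one. They are independent of each other and of the $a_i$. Put
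\[
w(r)=1-\int_0^1g(|r-r'|)\,dr',\qquad b(a,r)=w(r)a+[1-w(r)]a_0 .
\]

\stmt{Theorem 3} {\it Fix $k$. Suppose that, for some $\eta>0$, $\min_im_i\ge1/2+\eta$ with probability tending to one as $N\to\infty$. Suppose also that
\begin{equation}\label{B}
w(r)>0,\qquad w(r)\,a\,[b(a,r)-2]<3\qquad(a\in A,\ 0\le r\le1).
\end{equation}
Then, with probability tending to one, the array is such that Lebesgue-almost every history with values in $(0,1)$ converges to a stable orbit of period one or two.}

\smallskip
The guiding idea comes from monotone flows, where a periodic orbit is unstable because its time derivative is a sign-changing solution of the linearized equation \cite{smith}. Maps have no time derivative, and monotone maps can have long stable cycles. We shall show that in a large array the difference $Dx(t)=x(t+2k)-x(t)$ is small enough to serve as a substitute.

\prf{Proof} Constants $C$ do not depend on $N$ or on the orbit, and all estimates hold with probability tending to one. By Hoeffding's inequality, $W_{ii}=w(r_i)+o(1)$ and $b_i=b(a_i,r_i)+o(1)$ uniformly in $i$. Multiply Eq.~(\ref{self}) by $W_{jj}^2c_j(t)$ and maximize over $c_j(t)$. By Eq.~(\ref{B}) there is a fixed $\theta<1$ with
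\begin{equation}\label{theta}
W_{jj}^2c_j(t)c_j(t+1)\le[W_{jj}a_j(b_j-2)/3]^{3/2}\le\theta^2 .
\end{equation}

\prf{Step 1: the Green function} Let $\Gamma(\alpha,\alpha')$ be the response of Eq.~(\ref{lin}) at the space-time point $\alpha$ to a unit source at $\alpha'$. Let $T$ be their separation in time, and put $\ell=kN$. We claim that
\begin{equation}\label{green}
\sum_{\alpha':\,0\le T\le8\ell}\Gamma(\alpha,\alpha')\le C,\qquad
\frac1{CN^2}\le\Gamma(\alpha,\alpha')\le\frac C{N^2}\quad(2\ell\le T\le8\ell).
\end{equation}
The function $\Gamma$ is a sum over paths made of stays $(j,t)\to(j,t+1)$ and hops $(j,t)\to(i,t+1+\tau_{ij})$, $i\ne j$. A hop weighs at most $C/N$. By Eq.~(\ref{theta}), a run of $n$ stays weighs at most $C\theta^n$.

Discount each hop by $e^{-s|i-j|/N}$. For a large fixed $s$, the bounds for a hop and an adjoining run, summed over the length of each, total at most $1/2$. Undoing the discount costs at most $e^{8s}$. Summing over the number of hops proves the first bound.

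Consider paths of $n$ hops that reverse direction at some intermediate site. Given $T$, the other sites and the run lengths, that site has at most two possible positions. Its two hops contribute $C/N^2$, and the remaining hops are summed as before, starting from the two ends. These paths contribute at most $CN^{-2}\sum_nn2^{-n}$.

A path with no reversal and $T\ge2\ell$ contains at least $N$ stays and hops altogether. Multiply the weight of each stay and hop by $\theta^{-1/2}$. The total weight of these paths is still at most $\sum_n2\binom NnC^{n+1}N^{-n}$, which is bounded. Their true contribution is therefore $O(\theta^{N/2})$, and the upper bound follows.

For the lower bound take $20$ hops, with the $19$ intermediate sites alternately at $(1/2\pm\nu)N$. By continuity, some $\nu\in[1/200,1/4]$ gives total length $T/k$. Move all these sites except the second to arbitrary integers within $10^{-4}N$. Then adjust the second, and add fewer than $2k$ stays, so that the duration is exactly $T$. This produces at least $N^{18}/C$ paths, with all hops shorter than $0.8N$.

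Call a hop weak if $\chi_{ij}<\chi_0$ or $i=j$. Given $\vartheta>0$, for small $\chi_0$ every site has at most $\vartheta N$ weak hops. At most $C\vartheta N^{18}$ of our paths use one, since the site determined by $T$ can be chosen away from any given hop. For small $\vartheta$ at least half of the paths remain, and each weighs at least $N^{-20}/C$. This proves Eq.~(\ref{green}).

A history on $(t_0-\ell,t_0]$ acts as a source on $(t_0,t_0+\ell]$. This source is a nonnegative linear function of the history, and its maximum and $\ell^1$ norms are at most $C$ times those of the history.

\prf{Step 2: slow variation} We claim that
\begin{equation}\label{slow}
\sup_{i,t}|Dx_i(t)|=o(1),
\end{equation}
uniformly over orbits that lie in the box for all $t\in\mathbb Z$. Define
\[
\|\phi\|=N^{-2}\sum_{i,t}e^{-|t-t_0|/N}|\phi_i(t)| .
\]
Time shifts of order $N$ change this norm by a bounded factor. We write $\phi\approx\phi'$ if $\|\phi-\phi'\|=o(1)$ uniformly in $t_0$ and in the orbit.

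Let $y_i=f(a_i,x_i)$, and let $h_i(t)=x_i(t+1)-w(r_i)y_i(t)$ be the field at site $i$. Introduce the right- and left-moving signals
\[
R_i(t)=\frac1N\sum_{j<i}g_{ij}y_j(t-\tau_{ij}),\qquad L_i(t)=\frac1N\sum_{j>i}g_{ij}y_j(t-\tau_{ij}).
\]
Since $g$ is Lipschitz, they vary slowly along their rays:
\begin{equation}\label{rays}
R_{i+1}(t+k)=R_i(t)+O(1/N),\qquad L_{i-1}(t+k)=L_i(t)+O(1/N).
\end{equation}

We first remove the disorder in the links. Let $Z_{ij}(\omega)=(\varepsilon_{ij}-g_{ij})e^{-{\rm i}\omega\tau_{ij}}/N$. The diagonal entries of $ZZ^*$ are $O(1/N)$. Hoeffding's inequality, on a frequency grid of mesh $N^{-2}$, shows that the other entries are $O(N^{-3/2}\sqrt{\log N})$ for all $\omega$. Hence
\begin{equation}\label{Z}
\sup_\omega\|Z(\omega)\|_{\rm op}^4\le\sup_\omega{\rm tr}\,(ZZ^*)^2=O(N^{-1}\log N).
\end{equation}
Parseval's identity and the Cauchy--Schwarz inequality, applied on time windows of length $\ell$, now give $h\approx R+L$.

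Next, $x_i$ solves the driven recursion
\[
x\mapsto\max\big\{1/2,\ w(r)f(a,x)+\min\big(h,\,[1-w(r)]a_0/4+\eta'\big)\big\}
\]
with $(a,r,h)=(a_i,r_i,h_i(t))$, because both truncations are inactive for any fixed $\eta'>0$. Take $\eta'$ small and enlarge $\theta<1$ if necessary. The calculation behind Eq.~(\ref{theta}) then bounds the product of two consecutive derivatives of this recursion by $\theta^2$, for every input. Consequently
\[
y_i(t)=\Phi(a_i,r_i,h_i[t]),\qquad h[t]=(h(t-1),h(t-2),\dots),
\]
where $\Phi$ is bounded and uniformly Lipschitz, both in $r$ and in the metric $\sum_n\theta^n|h_n-h'_n|$. The variable $x_i(t)$ has a representation of the same kind.

We now remove the disorder in the maps. Let $\bar\Phi$ be the expectation of $\Phi$ over $a$. We assert that
\begin{equation}\label{hom}
R_i(t)\approx\frac1N\sum_{j<i}g_{ij}\,\bar\Phi\big(r_j,(R+L)_j[t-\tau_{ij}]\big).
\end{equation}
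With $\Phi$ in place of $\bar\Phi$ this follows from $h\approx R+L$. It remains to estimate the same sum with $\Psi=\Phi-\bar\Phi$.

Divide the sites into blocks of length $n_0=\lfloor\sqrt N\rfloor$. An incomplete block contributes $o(1)$. By Eq.~(\ref{rays}), up to an error $O(n_0/N)$ per term, the block starting at $j$ contributes $g_{ij}/N$ times
\[
\sum_{l=0}^{n_0-1}\Psi\big(a_{j+l},r_j,R_j[t']+L_j[t'+2kl]\big),\qquad t'=t-\tau_{ij}.
\]
The sequences $R_j[\cdot]$ and $L_j[\cdot]$ lie in a fixed compact set. Replace them by the nearest points of a fixed finite $\vartheta$-net, at a cost $C\vartheta$ per term. The block sum is then bounded by a sum, over pairs $(p,p')$ of net points, of the quantities
\[
\Big|\sum_l\psi_l\,{\bf 1}_{p'}(t'+2kl)\Big|,\qquad\psi_l=\Psi(a_{j+l},r_j,p+p').
\]
Here ${\bf 1}_{p'}$ indicates the times at which $L_j[\cdot]$ is replaced by $p'$.

Whatever this indicator is, Parseval's identity bounds the weighted time average of each such quantity by $C\max_\omega|\sum_l\psi_le^{{\rm i}l\omega}|$. The $\psi_l$ are independent, centred and bounded, and they do not depend on the orbit. By Hoeffding's inequality on a grid, the maximum is $O(\sqrt{n_0\log N})=o(n_0)$ for all blocks and pairs. The error in Eq.~(\ref{hom}) thus has norm at most $C\vartheta+o(1)$. Since $\vartheta$ is arbitrary, Eq.~(\ref{hom}) holds.

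Compare term $j$ of Eq.~(\ref{hom}) at time $t+2k$ with term $j+1$ at time $t$. By Eq.~(\ref{rays}), up to $O(1/N)$, their $L$ arguments agree and their $R$ arguments differ by $DR_j$. Therefore
\[
|DR_i(t)|\le\frac CN\sum_{j<i}\sum_{n\ge1}\theta^n|DR_j(t-\tau_{ij}-n)|+e_i(t),\qquad e\approx0 .
\]
Sum over $t$ with the exponential weight and apply Gronwall's inequality in the index $i$. This gives $\|DR\|\le C\|e\|$, so $DR\approx0$. Likewise $DL\approx0$, and hence $Dh\approx0$ and $Dx\approx0$.

Finally, $d=(-1)^{t+ki}Dx$ solves Eq.~(\ref{lin}). The upper bound in Eq.~(\ref{green}) gives $|d_i(t_0+4\ell)|\le C\|d\|$, which proves Eq.~(\ref{slow}).

\prf{Step 3: stable cycles have period dividing $2k$} Let $x$ be a stable cycle in the box, and suppose $d\not\equiv0$. The sequence $d$ is periodic, and its sum over a period in steps of $2k$ vanishes. If $d$ had one sign on a window $I_n=(4n\ell-\ell,4n\ell]$, taken at all sites, it would keep that sign forever and so vanish. Thus $d$ takes both signs on every $I_n$.

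The Perron--Frobenius theorem gives a nonnegative, nonzero Floquet solution $\phi$ of the linearized equation. It is bounded for $t\ge0$ by stability. By Eq.~(\ref{green}) it is positive, and its values on any time interval of length $5\ell$ agree within a factor $C$. Let $O_n$ be the maximum minus the minimum of $d/\phi$ on $I_n$. Because of the sign change, $|d/\phi|\le O_n$ there.

Let $d^0$ solve the linearized equation with the same history as $d$ on $I_n$. Let $S_d$ and $S_\phi$ be the sources generated by $d$ and $\phi$ on $I_n$. At $\alpha\in I_{n+1}$, the ratio $d^0/\phi$ is an average of the ratios $S_d/S_\phi$, which lie between the extremes of $d/\phi$ on $I_n$. The weights in this average satisfy
\[
\frac{\Gamma(\alpha,\alpha')S_\phi(\alpha')}{\phi(\alpha)}\ge\frac1{C^2}\frac{S_\phi(\alpha')}{\sum S_\phi}.
\]
The right side does not depend on $\alpha$. By Doeblin's argument, the oscillation of $d^0/\phi$ on $I_{n+1}$ is at most $(1-C^{-2})O_n$.

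The coefficients in the equations for $d$ and $d^0$ differ by $a_jDx_j$, which is $o(1)$ by Eq.~(\ref{slow}). Apply the first bound of Eq.~(\ref{green}) to $d$, and then to $d-d^0$. It gives $|d-d^0|\le o(1)\max_{I_n}|d|$ on $I_{n+1}$. Dividing by $\phi$, we find
\[
O_{n+1}\le[1-C^{-2}+o(1)]\,O_n .
\]
For large $N$ it follows that $O_n\to0$. Since $\phi$ is bounded, $d\to0$, which contradicts periodicity. Thus $Dx=0$, and Lemma 1 reduces the period to one or two.

\prf{Step 4: almost every history} We use Theorem A of Wang, Yao and Zhang \cite{wyz}, which builds on Ref.~\cite{pt}, in the following special case. If a $C^1$ map of $\mathbb R^n$ has bounded image and all entries of its Jacobian are everywhere positive, then almost every orbit converges to a stable cycle.

Keep only the history coordinates that affect the future, namely $x_j(-s)$ with $0\le s\le\max\{\tau_{ij}:W_{ij}>0\}$. Outside a neighbourhood of $[m_j,M_j]$, modify $f(a_j,\cdot)$ to a bounded $C^1$ function with negative derivative. Orbits starting close enough to the box are unaffected, because values in $[1/2,M_j+\vartheta]$ produce values in $[m_i-C\vartheta,M_i]$.

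After the sign change used in Eq.~(\ref{lin}), the Jacobian of the modified system is nonnegative. Its pattern of nonzero entries is fixed and primitive, since the graph is connected and $W_{ii}>0$. A high even iterate therefore meets the hypotheses of the quoted theorem. So the set $\mathcal N$ of histories of the original system that do not converge to a stable cycle has measure zero near the box.

The original one-step map $F$ may be everywhere singular, so pulling this conclusion back needs an argument. Since $F$ is polynomial, the Jacobian of $F^n$ has its maximal rank almost everywhere. This rank is nonincreasing in $n$, and so has a constant value $n_*$ for $n\ge n_1$. Take a history $z$ at which all these ranks are maximal, and choose $n$ with $F^n(z)$ in the box.

By the chain rule, $F^{n_1}$ has constant rank $n_*$ near $F^n(z)$. It is thus locally a submersion onto a manifold of dimension $n_*$. Since $F^{-1}\mathcal N=\mathcal N$, the set $\mathcal N$ is null in this manifold. Near $z$, the map $F^{n+n_1}$ is a submersion into the same manifold, so $\mathcal N$ is null near $z$. Almost every $z$ is of this kind, and Step 3 completes the proof. $\square$

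\medskip
We can now return to the arrays of Ref.~\cite{mm2}. Their random links correspond to case (a) below with $\chi$ uniform in $(0,2)$. Their decaying links correspond to case (b), and their nonidentical maps to case (c), both with $\chi=1$.

\stmt{Corollary} {\it Fix any $k$ and any admissible law of $\chi$, and take one of the following ensembles:

(a) $a_i=3.2$ and $g=\varepsilon$, with $7/32<\varepsilon<1$;

(b) $a_i=3.2$ and $g(r)=\varepsilon(1-r)$, with $7/16<\varepsilon<4/3$;

(c) $a_i$ uniform in $[3,3.4]$ and $g=\varepsilon$, with $1/2\le\varepsilon<1$;

(d) $a_i$ uniform in $[2.5,3.9]$ and $g=\varepsilon$, with $0.9\le\varepsilon<1$.

\noindent With probability tending to one as $N\to\infty$, almost every history converges to one and the same defect-free orbit of period two, up to a time shift. In cases (a) and (b) it satisfies Eq.~(\ref{sync}) exactly. In cases (c) and (d) it satisfies Eq.~(\ref{err}) with $\lambda=1-\varepsilon+o(1)$. In case (d) this gives $\Delta<0.02$.}

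\prf{Proof} By Eq.~(\ref{Z}) at $\omega=0$, the matrix $W$ differs from $w(r_i)\delta_{ij}+g_{ij}/N$ by $o(1)$ in operator norm. Constant and triangular kernels are positive semidefinite, so $W$ is positive definite. For constant $g$ we have $w=1-\varepsilon$ and $\lambda=w+o(1)$.

In case (b), $1-3\varepsilon/4\le w\le1-\varepsilon/2$. For $z$ of zero mean, Wirtinger's inequality gives
\[
\iint(1-|r-r'|)z(r)z(r')\,dr\,dr'=2\int_0^1\Big(\int_0^rz\Big)^2dr\le\frac2{\pi^2}\int_0^1z^2 .
\]
Hence $\lambda\le1-\varepsilon/2+2\varepsilon/\pi^2+o(1)<0.87$. In cases (a) and (b) we thus have $m_i=0.512$, $3.84\,w<3$ and $3.84\,\lambda^2<3$. Theorems 2 and 3 apply.

In cases (c) and (d), put $z_i=a_i-3.2$. Then $m_i=wH(z_i)+(1-w)\mathbb E H+o(1)$, where
\[
H(z)=0.512+(0.16-0.48w)z-(0.15w+0.2w^2)z^2-w^2z^3/16 .
\]
Four terms can lower $m_i$ below $0.512$: the three nonconstant terms of $wH$, and the quadratic term of $(1-w)\mathbb EH$. In both cases they are at most $0.008$, $0.0025$, $0.0001$ and, respectively, $0.0009$ in case (c) and $0.0025$ in case (d). In case (d) the second is in fact at most $0.0009$. So $m_i\ge0.5005-o(1)$ in both cases.

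The product $wa(b-2)$ is at most $2.21$, so Eq.~(\ref{B}) holds. In case (c), $\gamma\le(3.4/3)(\sqrt{3.21}-1)+o(1)<0.9$. In case (d), $\gamma\le0.1\cdot3.9\cdot1.27/2+o(1)<0.25$. Since $\av a\to3.2>37/12$, Theorems 1 and 3 apply. The bound on $\Delta$ in case (d) follows from $\Var a\to0.49/3$. $\square$

\medskip
In summary, the robustness seen numerically in Ref.~\cite{mm2} holds, in large arrays, for almost every initial history. It persists when both kinds of disorder act together, and when steady, periodic and chaotic maps are mixed in one array. For identical maps, the spectral gap gives a sharp criterion for the disappearance of stable period-two clusters, whereas the average coupling gives none.

The results have three limits. They require symmetric links and condition (\ref{A}), which for identical maps leaves out $a\ge1+\sqrt5$. Theorem 3, unlike Theorems 1 and 2, is asymptotic, and we have not estimated how large $N$ must be. Finally, for $a=3.2$ and uniform links, stable period-two clusters disappear at $\varepsilon\approx0.116$, while convergence from almost every history is proved only for $\varepsilon>7/32\approx0.219$. Whether longer stable cycles exist between these two values remains open.

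\end{document}
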